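\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[left=2cm,right=2cm,top=3cm,bottom=3cm]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\vt}{\vartheta}
\newcommand{\vtB}{\vartheta_B}
\newcommand{\ep}{\varepsilon}
\newcommand{\Ro}{\mathrm{Ro}}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\vm}{\mathbf{m}}
\newcommand{\vj}{\mathbf{j}}
\newcommand{\vV}{\mathbf{V}}
\newcommand{\vphi}{\boldsymbol{\varphi}}
\newcommand{\vPhi}{\boldsymbol{\Phi}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\Divh}{\operatorname{div}_h}
\newcommand{\Gh}{\nabla_h}
\newcommand{\D}{\,\mathrm{d}}
\newcommand{\av}[1]{\left\langle #1 \right\rangle}
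\newcommand{\cE}{\mathcal{E}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bK}{\mathbb{K}}

\begin{document}

\title{\bf On the thermocline problem for the primitive equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove the classical scaling laws of thermocline theory for the three-dimensional primitive equations of the ocean with fixed lateral friction. If $\kappa$ is the vertical diffusivity and $\sigma$ the amplitude of the Ekman pumping, then, in the time average, \emph{every} weak solution has a thermocline of depth comparable to $\delta=\kappa^{1/3}+\sigma^{1/2}$, while its overturning in this layer and its poleward heat transport are comparable to $\delta^2$.
\end{abstract}

{\small \tableofcontents}

\section{Introduction}
\label{i}

The temperature differences imposed on the surface of the ocean penetrate only a thin upper layer, the thermocline. Its depth, and the strength of the circulation it carries, are the subject of the theory initiated in 1959 by Robinson and Stommel \cite{RS} and Welander \cite{W59}, see also Bryan and Cox \cite{BC} and Welander \cite{W71}. In suitable units, the theory predicts a depth of order $\kappa^{1/3}$ if the flow is controlled by the vertical diffusivity $\kappa$, and of order $\sigma^{1/2}$ if it is controlled by a wind-induced vertical velocity $\sigma$. The corresponding transports of volume and heat are $\kappa^{2/3}$ and $\sigma$.

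These laws have been tested in many numerical experiments, with outcomes that depend on the set-up. F.~Bryan \cite{FB} observed a dependence of the overturning on $\kappa$ weaker than predicted, whereas Park and K.~Bryan \cite{PB} recovered the exponent $2/3$. With mixing confined to the side walls, Marotzke \cite{Mar} found $2/3$ for the overturning and $1/2$ for the heat transport. We refer to Vallis \cite{Val} and den Toom and Dijkstra \cite{TD} for the role of wind and geometry.

As far as we know, the laws have not been deduced from the equations of motion. The mathematical theory of the primitive equations (Lions, Temam and Wang \cite{LTW}, Cao and Titi \cite{CT07}) and of their planetary geostrophic version (Samelson, Temam and Wang \cite{STW}, Cao and Titi \cite{CT03}) deals with solvability and long-time behaviour for fixed coefficients. Dalibard and Saint-Raymond \cite[Section 1.3]{DSR} describe the thermocline when the temperature is a \emph{passive} scalar with vertical diffusivity of order one. They leave the coupled problem aside, noting that its relevant scalings are unclear. The closest quantitative results concern horizontal convection, that is, a Boussinesq fluid heated unevenly along its surface. Paparella and Young \cite{PY} proved that the viscous dissipation is $O(\kappa)$. Siggers, Kerswell and Balmforth \cite{SKB} obtained the bound ${\rm Nu}\lesssim {\rm Ra}^{1/3}$ for the heat transport, see also \cite{WY} and the recent discussion in \cite{SL}. These estimates are one-sided. From below, the only general bound we are aware of is the comparison with pure conduction, cf.\ Rocha et al.\ \cite{RCLY}. Lower bounds are scarce in convection problems in general, see F\"oldes and Park \cite{FP} for a result with random forcing.

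The aim of this paper is to establish the thermocline laws as \emph{two-sided} estimates for the coupled nonlinear system. They hold for all weak solutions, and uniformly across the transition from the diffusive to the wind-driven regime. The classical reasoning behind them runs as follows:
\begin{itemize}
\item By hydrostatic and geostrophic balance, a temperature contrast of order one extending to the depth $D$ drives a horizontal velocity of order $D$.
\item By incompressibility, the associated vertical velocity is of order $D^2$.
\item This velocity has to accommodate the pumping $\sigma$, as well as the upwelling $\kappa/D$ that holds back the downward diffusion of heat. Thus $D^2\approx \sigma+\kappa/D$, meaning $D\approx\kappa^{1/3}+\sigma^{1/2}$.
\end{itemize}
The argument presupposes a laminar layer with a single vertical scale and no small horizontal scales. This cannot be taken for granted, since part of the fluid is cooled from above and may convect. Our proof makes no assumption on the structure of the flow.

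\subsection{Problem formulation}

\subsubsection{Physical domain}

Let $\omega\subset\R^2$ be a bounded connected open set with smooth boundary, and let $b\in C^\infty(\overline\omega)$, $b\geq1$. The fluid fills the basin
\[
\Omega=\big\{(x,z)\ \big|\ x=(x_1,x_2)\in\omega,\ -b(x)<z<0\big\},
\]
with surface $\Gamma=\omega\times\{0\}$. The coordinate $x_2$ points north. For $0<d\leq1$, we denote by $\Omega_d=\omega\times(-d,0)$ the upper layer of depth $d$.

\subsubsection{Primitive equations}

The velocity $\vu=(\vv,w)$, with horizontal part $\vv=(v_1,v_2)$, the pressure $p$, and the temperature $\vt$ obey the scaled primitive equations
\begin{align}
\Ro\,(\partial_t\vv+\vu\cdot\nabla\vv)+f\vv^\perp+\Gh p&=A\Delta_h\vv+\nu\partial_z^2\vv,\label{i1}\\
\partial_zp=\vt,\qquad \Divh\vv+\partial_zw&=0,\label{i2}\\
\partial_t\vt+\vu\cdot\nabla\vt&=\kappa_h\Delta_h\vt+\kappa\partial_z^2\vt.\label{i3}
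\end{align}
Here $\vv^\perp=(-v_2,v_1)$, the subscript $h$ refers to the horizontal variables, and $f\in C^\infty(\overline\omega)$ is the Coriolis parameter. The viscosities $A,\nu$ and the diffusivities $\kappa_h,\kappa$ are positive constants. The Rossby number $\Ro$ is any number in $[0,1]$, where $\Ro=0$ gives the planetary geostrophic system. As is customary in thermocline theory, the forcing consists of the temperature and the vertical velocity at the base of the Ekman layer,
\begin{equation}\label{i4}
\vt|_\Gamma=\vtB(x),\qquad w|_\Gamma=\sigma w_E(x),\qquad \sigma\geq0.
\end{equation}

\subsection{Scaling laws}

The small parameter of the problem is
\begin{equation}\label{i5}
\delta=\kappa^{1/3}+\sigma^{1/2}.
\end{equation}
To recover physical units, let $L$ and $H$ be the width and depth of the basin, $f_*$ a reference Coriolis parameter, and $B$ the buoyancy contrast. The unit of horizontal velocity is $BH/(f_*L)$. If $\kappa_*$ and $W_*$ are the dimensional diffusivity and pumping velocity, then
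\[
H\delta=\left(\frac{\kappa_*f_*L^2}{B}\right)^{1/3}+\left(\frac{W_*f_*L^2}{B}\right)^{1/2}
\]
is the sum of the familiar diffusive and advective depths.

We let $\delta\to0$ and keep the horizontal Ekman number $A$ fixed, as in a sensitivity experiment with a circulation model. The main point is that energy can replace the assumption of a laminar layer. The forcing supplies a power of order at most $\delta^3$, whereas maintaining a temperature contrast down to the depth $d\geq\delta$ against lateral friction costs at least $d^3$. The contrast must therefore fade within a depth of order $\delta$. It cannot fade much sooner, as either diffusion or the pumping carries it down faster than a flow of this energy can remove it.

\medbreak
Section \ref{m} contains the hypotheses and the notion of weak solution. The results are formulated in Section \ref{r}, the principal one being Theorem \ref{T1}. Upper bounds on the dissipation and the transports are derived in Section \ref{u}. In Section \ref{a}, we estimate the depth of the thermocline, obtain the matching lower bounds, and finish the proofs.

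\section{Mathematics of the primitive equations}
\label{m}

\subsection{Boundary and initial conditions}

In addition to \eqref{i4}, we impose
\begin{equation}\label{m1}
\vv|_{\partial\Omega}=0,\qquad \vu\cdot\mathbf n|_{\partial\Omega\setminus\Gamma}=0,\qquad \bK\nabla\vt\cdot\mathbf n|_{\partial\Omega\setminus\Gamma}=0,
\end{equation}
where $\bK={\rm diag}(\kappa_h,\kappa_h,\kappa)$. The boundary data satisfy
\[
\vtB,\,w_E\in C^\infty(\overline\omega),\qquad 0\leq\vtB\leq1,\qquad \int_\omega w_E=0,
\]
and we regard $\vtB$ also as a function on $\Omega$ independent of $z$. The initial data are $\vv_0\in L^2(\Omega;\R^2)$ and $0\leq\vt_0\leq1$. The bounds on $\vtB$ and $\vt_0$ merely fix the unit of temperature.

We suppose that
\begin{equation}\label{m2}
\vtB\ \mbox{ is not constant on }\ \{w_E<0\},\qquad \int_\omega w_E\vtB\neq0.
\end{equation}
Thus the water pumped down is not isothermal, and its mean temperature differs from that prescribed where water is drawn up. This is the case in the usual two-gyre configuration, where $\vtB$ decreases strictly with latitude and $w_E$ changes sign at one latitude. If $\sigma=0$, then $w_E$ plays no role, and \eqref{m2} only asks that $\vtB$ be non-constant: take $w_E$ to be the mean of $\vtB$ minus $\vtB$.

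\subsection{Weak formulation}

We call $\vv\in H^1_0(\Omega;\R^2)$ \emph{admissible} if the function
\begin{equation}\label{m3}
w(x,z)=\sigma w_E(x)+\int_z^0\Divh\vv(x,z')\D z'
\end{equation}
vanishes at $z=-b(x)$. In that case, $\vu=(\vv,w)\in L^2(\Omega;\R^3)$ satisfies Green's formula
\begin{equation}\label{m4}
\int_\Omega\vu\cdot\nabla F=\sigma\int_\omega w_E\,F|_\Gamma\qquad\mbox{for any }F\in H^1(\Omega).
\end{equation}

Consider solenoidal fields $\vphi=(\vphi_h,\varphi_3)\in C^\infty(\overline\Omega;\R^3)$ such that $\vphi_h=0$ on $\partial\Omega$ and $\varphi_3=0$ on the bottom. Such a field is a \emph{test field} if $\varphi_3|_\Gamma=0$, and an \emph{extension} if $\varphi_3|_\Gamma=\sigma w_E$. We set
\begin{align*}
\cL[\vphi_h]&=\int_\Omega\big(A\Gh\vv:\Gh\vphi_h+f\vv^\perp\cdot\vphi_h\big),\\
\cR[\vphi_h]&=\int_\Omega\big(\nu\,\partial_z\vv\cdot\partial_z\vphi_h-\Ro\,(\vu\cdot\nabla\vphi_h)\cdot\vv\big),\\
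e&=\int_\Omega\big(A|\Gh\vv|^2+\nu|\partial_z\vv|^2\big),\qquad\qquad \vj=\vt\vu-\bK\nabla\vt.
\end{align*}
The symbol $\|\cdot\|$ stands for the norm of $L^2(\Omega)$, and $H^1_\Gamma$ is the space of functions in $H^1(\Omega)$ vanishing on $\Gamma$.

\begin{Definition}[{\bf Weak solution}]\label{D1}
A pair $(\vv,\vt)$ is a \emph{weak solution} of problem \eqref{i1}--\eqref{i4}, \eqref{m1} with data $(\vv_0,\vt_0)$ if it has the following properties for every $T>0$.
\begin{itemize}
\item {\bf Regularity.} We have $\vv\in L^2(0,T;H^1_0(\Omega;\R^2))$, $\vv(t)$ is admissible for a.a.\ $t$, and
\[
\vt\in C([0,T];L^2(\Omega)),\quad \vt-\vtB\in L^2(0,T;H^1_\Gamma),\quad 0\leq\vt\leq1,\quad \vt(0)=\vt_0.
\]
If $\Ro>0$, then also $\vv\in C_{\rm weak}([0,T];L^2(\Omega;\R^2))$ and $\vv(0)=\vv_0$.
\item {\bf Momentum equation.} For any test field $\vphi$,
\begin{equation}\label{m5}
\Ro\left[\int_\Omega\vv\cdot\vphi_h\right]_{t=0}^{t=T}+\int_0^T(\cL+\cR)[\vphi_h]\D t=\int_0^T\!\!\int_\Omega\vt\varphi_3\D t.
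\end{equation}
\item {\bf Heat equation.} For any $\psi\in H^1_\Gamma$,
\begin{equation}\label{m6}
\left[\int_\Omega\vt\psi\right]_{t=0}^{t=T}=\int_0^T\!\!\int_\Omega\vj\cdot\nabla\psi\D t.
\end{equation}
\item {\bf Energy inequality.} For any extension $\vV$,
\begin{equation}\label{m7}
\frac{\Ro}{2}\Big[\|\vv-\vV_h\|^2\Big]_{t=0}^{t=T}+\int_0^Te\D t\leq\int_0^T\left((\cL+\cR)[\vV_h]+\int_\Omega\vt(w-V_3)\right)\D t.
\end{equation}
\end{itemize}
\end{Definition}

This is the usual Leray--Hopf class. Smooth solutions satisfy \eqref{m7} with equality, and by \eqref{m5} it is enough to require \eqref{m7} for one extension.

If $\vv_0$ lies in the $L^2$-closure of the horizontal parts of extensions, weak solutions are obtained by the standard construction, cf.\ \cite{LTW,STW}. One seeks $\vu-\vV$ in the span of finitely many test fields and solves the heat equation exactly for this smooth velocity, so that the maximum principle applies. The limit is then taken by means of the energy balance and the Aubin--Lions lemma. Under the hypotheses of Theorem \ref{T1}, the estimates of Section \ref{ue} and Brouwer's theorem yield time-independent solutions in the same way. Our results are \emph{a priori} statements. They use neither uniqueness nor the way a solution is constructed.

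\section{Main results}
\label{r}

We write $\av{g}=\frac1T\int_0^Tg\D t$ for the average over any interval of length
\begin{equation}\label{r1}
T\geq\delta^{-3}\big(1+\Ro\,\|\vv_0\|^2\big).
\end{equation}
Fix $\eta\in C_c^\infty(-1,-\frac12)$ with $\eta\geq0$, $\int\eta=1$, and put $\eta_d(z)=d^{-1}\eta(z/d)$. For $g\in L^2(\omega)$, let $[g]=\inf_{c\in\R}\|g-c\|_{L^2(\omega)}$. The quantities of interest are:
\begin{itemize}
\item the mean temperature at depths between $d/2$ and $d$, and the \emph{depth of the thermocline}, which is the largest depth at which the horizontal contrast still reaches a threshold $\gamma>0$,
\[
\Theta_d(x)=\int_{-1}^0\eta_d(z)\av{\vt}(x,z)\D z,\qquad D_\gamma=\sup\big\{d\in(0,1]\ \big|\ [\Theta_d]\geq\gamma\big\};
\]
\item the \emph{overturning} in the layer $\Omega_d$, which is twice the upward volume flux of the mean flow, averaged over depth,
\[
\cW(d)=\frac1d\int_{\Omega_d}|\av{w}|;
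\]
\item the \emph{viscous} and \emph{thermal dissipation} rates
\[
\cE=\av{e},\qquad \chi=\av{\int_\Omega\big(\kappa_h|\Gh\vt|^2+\kappa|\partial_z\vt|^2\big)};
\]
\item if $\vtB=\vtB(x_2)$, the \emph{poleward heat transport}
\[
\cH(y)=\av{\int_{\Omega\cap\{x_2=y\}}\big((\vt-\vtB)v_2-\kappa_h\partial_{x_2}\vt\big)\D x_1\D z},\qquad y\in I,
\]
where $I$ is the projection of $\omega$ on the $x_2$-axis. The term $-\vtB v_2$ accounts for the return flow in the Ekman layer, and integrates to zero if $\sigma=0$.
\end{itemize}
We write $X\lesssim Y$ if $X\leq CY$ with a constant $C$, and $X\asymp Y$ if $X\lesssim Y\lesssim X$.

\begin{Theorem}[{\bf Thermocline scaling}]\label{T1}
Let $\vtB$, $w_E$ satisfy \eqref{m2}. There exist $\ep>0$ and $\gamma_0>0$ with the following property. Suppose that $\delta=\kappa^{1/3}+\sigma^{1/2}$ satisfies
\begin{equation}\label{r2}
\delta\leq\ep,\qquad \nu\leq\ep\delta^2,\qquad \kappa_h\leq\delta.
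\end{equation}
Then, for any weak solution, any $T$ as in \eqref{r1}, and any $\gamma\in(0,\gamma_0]$,
\begin{equation}\label{r3}
D_\gamma\asymp\delta,\qquad \cW(\delta)\asymp\delta^2,\qquad \chi\asymp\delta^2,\qquad \cE\asymp\delta^3.
\end{equation}
Below the thermocline, the contrast decays as
\begin{equation}\label{r4}
[\Theta_d]\lesssim(\delta/d)^{3/2},\qquad \delta\leq d\leq1.
\end{equation}
If, moreover, $\vtB=\vtB(x_2)$, then
\begin{equation}\label{r5}
\|\cH\|_{L^2(I)}\asymp\delta^2.
\end{equation}
All constants depend only on $\Omega,f,A,\vtB,w_E,\eta$, except that the upper bound on $D_\gamma$ depends also on $\gamma$.
\end{Theorem}

\begin{Remark}
The second condition in \eqref{r2} says that the viscous Ekman depth is smaller than the thermocline depth. The third one says that the horizontal P\'eclet number of the layer is at least one. Both hold for small $\delta$ if $\nu$ and $\kappa_h$ are fixed multiples of $\kappa$. No relation between $\kappa$ and $\sigma$ is needed, and the constants do not depend on $\Ro$ or on the initial data.
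\end{Remark}

One may wonder whether the circulation found in Theorem \ref{T1} owes its existence to the lateral friction. On the $\beta$-plane, the two-thirds law persists as a lower bound for small $A$.

\begin{Theorem}[{\bf Small lateral friction}]\label{T2}
Let $\sigma=0$, let $\vtB$ be non-constant, and let $f=f_0+\beta x_2$ with $\beta\neq0$. There exist $M\geq1$ and $c>0$, depending only on $\Omega,f,\vtB,\eta$, such that, if
\begin{equation}\label{r6}
M\delta\leq1,\qquad \Ro\,\delta\leq A\leq1,\qquad \nu\leq A^{1/3}\delta^2,
\end{equation}
then any weak solution satisfies
\[
\chi+\cW(M\delta)\geq c\,\kappa^{2/3}
\]
for any $T$ as in \eqref{r1}.
\end{Theorem}

Estimate \eqref{r4} concerns horizontal variations of the temperature. For steady flows, we can control its vertical variations as well.

\begin{Theorem}[{\bf Isothermal abyss}]\label{T3}
Under the hypotheses of Theorem \ref{T1}, any time-independent weak solution satisfies
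\[
\int_{\Omega\setminus\Omega_d}\big(\kappa_h|\Gh\vt|^2+\kappa|\partial_z\vt|^2\big)\lesssim\delta^2\exp\left(-c\,\frac{\kappa_h}{\delta}\sqrt{\frac d\delta}\right),\qquad\delta\leq d\leq1,
\]
where the constants, including $c>0$, depend on the same data as in Theorem \ref{T1}.
\end{Theorem}

For instance, if $\sigma=0$ and $\kappa^{\alpha}\leq\kappa_h\leq\kappa^{1/3}$ for some $\alpha<\frac12$, then the $L^2$-norm of $\nabla\vt$ below any fixed depth tends to zero faster than any power of $\kappa$.

\section{Uniform bounds}
\label{u}

Except in Section \ref{af}, we work under the hypotheses of Theorem \ref{T1}. The implicit constants do not depend on $\ep\in(0,1)$, which will be decreased finitely many times. Note that $\kappa\leq\delta^3$, $\sigma\leq\delta^2$, and $1/T\leq\delta^3$. We use the cut-off function
\[
\zeta_d(z)=\int_{-\infty}^z\eta_d(z')\D z',
\]
which vanishes for $z\leq-d$ and equals $1$ near $z=0$.

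\subsection{Auxiliary estimates}

Formula \eqref{m3} and the Sobolev inequality in $H^1_0(\omega)$ give
\begin{equation}\label{u1}
\|w(\cdot,z)-\sigma w_E\|_{L^2(\omega)}\lesssim|z|^{1/2}\|\Gh\vv\|\quad(-1<z<0),\qquad \int_{-1}^0\|\vv(\cdot,z)\|^2_{L^4(\omega)}\D z\lesssim\|\Gh\vv\|^2.
\end{equation}
Our test fields are built from solutions of a planar Stokes problem.

\begin{Lemma}\label{L1}
For any $g\in C^\infty(\overline\omega)$ with zero mean, there exist $\vm\in C^\infty(\overline\omega;\R^2)$ and $\pi\in C^\infty(\overline\omega)$ such that
\[
-A\Delta_h\vm-f\vm^\perp+\Gh\pi=0,\quad \Divh\vm=g,\quad \vm|_{\partial\omega}=0,\quad \|\vm\|_{H^1(\omega)}\lesssim\|g\|_{L^2(\omega)}.
\]
\end{Lemma}

\begin{proof}
The divergence has a bounded right inverse from zero-mean functions in $L^2(\omega)$ to $H^1_0(\omega;\R^2)$. Since $f\vm^\perp\cdot\vm=0$, the Lax--Milgram lemma gives a weak solution with the stated bound. It is smooth by the regularity theory for the Stokes system in smooth domains. For both facts, see \cite[Chapters III, IV]{Gal}.
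\end{proof}

\begin{Lemma}\label{L2}
Let $\vPhi=\vm(x)\theta(z/d)$, where $\vm\in C^\infty(\overline\omega;\R^2)$, $\theta\in\{\eta,\eta'\}$, and $0<d\leq1$. Then
\[
|\cL[\vPhi]|\lesssim\|\vm\|_{H^1(\omega)}\,d^{1/2}e^{1/2},\qquad |\cR[\vPhi]|\lesssim\|\vm\|_{H^1(\omega)}\big(\ep^{1/2}\delta\,d^{-1/2}e^{1/2}+e\big).
\]
\end{Lemma}

\begin{proof}
We may assume $\|\vm\|_{H^1(\omega)}=1$. The bound on $\cL$ follows from the Cauchy--Schwarz inequality and \eqref{u1}. The viscous term in $\cR$ is $\lesssim\nu^{1/2}d^{-1/2}e^{1/2}$. By \eqref{u1}, we have $\|w\|_{L^2(\Omega_d)}\lesssim\sigma d^{1/2}+d\,e^{1/2}$. H\"older's inequality with exponents $2,4,4$ on $\omega$ therefore bounds the convective term by
\[
\int_{\Omega_d}|\vv|^2|\Gh\vm|+\frac1d\int_{\Omega_d}|w||\vv||\vm|\lesssim e+\big(\sigma d^{-1/2}+e^{1/2}\big)e^{1/2}.
\]
Finally, $\nu^{1/2}+\sigma\leq2\ep^{1/2}\delta$ by \eqref{r2}.
\end{proof}

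We use the heat equation in two forms. First, \eqref{m6} implies
\begin{equation}\label{u2}
\left|\av{\int_\Omega\vj\cdot\nabla\psi}\right|\leq\delta^3\|\psi\|_{L^1(\Omega)}\qquad\mbox{for any }\psi\in H^1_\Gamma.
\end{equation}
Second, as $\vt$ is bounded, $\vj$ is square integrable, so that $\partial_t\vt\in L^2(0,T;(H^1_\Gamma)^*)$. Let $\mu,\tau\in C^\infty(\overline\Omega)$ take values in $[0,1]$, with $\tau|_\Gamma=\vtB$. By regularization in time, $\mu(\vt-\tau)$ may be used as a test function in \eqref{m6}, which gives
\begin{equation}\label{u3}
\av{\int_\Omega\vj\cdot\nabla\big(\mu(\vt-\tau)\big)}=\frac1{2T}\left[\int_\Omega\mu(\vt-\tau)^2\right]_{t=0}^{t=T}=O(\delta^3).
\end{equation}

\subsection{Energy estimates}
\label{ue}

Following Paparella and Young \cite{PY}, we take $\psi=z$ in \eqref{u2}. Since $\int_\Omega\partial_z\vt\leq|\omega|$, we get
\begin{equation}\label{u4}
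\av{\int_\Omega\vt w}\leq\kappa|\omega|+C\delta^3\lesssim\delta^3.
\end{equation}

The pumping is handled by an extension concentrated near the boundary, in the manner of Hopf \cite{Hopf}. Let $\vm_E$ be the field associated with $g=w_E$ by Lemma \ref{L1}, and set
\[
\vV=\sigma\big(-\vm_E\,\eta_\delta,\ w_E\,\zeta_\delta\big).
\]
This is an extension. The depth $\delta$ is chosen to balance its viscous cost against the work done on it by buoyancy. Indeed, $\vV_h=-(\sigma/\delta)\vm_E\,\eta(z/\delta)$ and $\sigma/\delta\leq\delta$, so that Lemma \ref{L2} yields
\[
\big|(\cL+\cR)[\vV_h]\big|\lesssim\delta^{3/2}e^{1/2}+\delta e,\qquad\mbox{while}\qquad \int_\Omega|V_3|\lesssim\sigma\delta\leq\delta^3,\quad \|\vV_h\|\lesssim1.
\]
Dividing \eqref{m7} by $T$ and using \eqref{r1}, \eqref{u4}, we obtain
\[
\frac{\Ro}{2T}\|\vv(T)-\vV_h\|^2+\cE\lesssim\delta^3+\delta^{3/2}\cE^{1/2}+\delta\cE.
\]
For small $\ep$, the last two terms can be absorbed. It follows that $\cE\lesssim\delta^3$ and $\Ro\,\|\vv(T)-\vv_0\|^2\lesssim\delta^3T$, whence
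\begin{equation}\label{u5}
\cE\lesssim\delta^3,\qquad \frac{\Ro}{T}\|\vv(T)-\vv_0\|\lesssim\Ro^{1/2}\delta^3.
\end{equation}
Together with \eqref{u1}, this shows that
\begin{equation}\label{u6}
\cW(d)\lesssim\sigma+d^{1/2}\delta^{3/2}\quad(0<d\leq1),\qquad\mbox{in particular}\quad\cW(\delta)\lesssim\delta^2.
\end{equation}

\subsection{Estimates of the heat flux}

Here we adapt the background method of Doering and Constantin \cite{DC}, applied to horizontal convection in \cite{SKB,WY}. For $G\in H^1(\omega)$ and $0<d\leq1$, we have $\nabla(G\zeta_d)=(\zeta_d\Gh G,\,G\eta_d)$. By \eqref{u1}, \eqref{u5} and $0\leq\vt\leq1$,
\begin{equation}\label{u7}
\left|\av{\int_\Omega\vj\cdot\nabla(G\zeta_d)}\right|\lesssim\|G\|_{H^1(\omega)}\left(\sigma+d^{1/2}\delta^{3/2}+\chi^{1/2}\Big(\kappa_hd+\frac\kappa d\Big)^{1/2}\right).
\end{equation}
On the other hand, \eqref{m4} with $F=\vt^2/2$ gives
\[
\av{\int_\Omega\vj\cdot\nabla\vt}=\frac\sigma2\int_\omega w_E\vtB^2-\chi.
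\]
We take $\mu=1$, $\tau=\vtB\zeta_d$ in \eqref{u3}, and apply \eqref{u7} and Young's inequality, to obtain
\begin{equation}\label{u8}
\chi\lesssim\sigma+d^{1/2}\delta^{3/2}+\kappa_hd+\frac\kappa d+\delta^3.
\end{equation}
The choice $d=\delta$ yields
\begin{equation}\label{u9}
\chi\lesssim\delta^2.
\end{equation}

Suppose now that $\vtB=\vtB(x_2)$. Let $G=G(x_2)\in C^\infty(\overline I)$ vanish at one end of $I$, and let $F=F(x_2)$ be the primitive of $\vtB G'$ vanishing at the same end. Then
\[
\|G\|_{H^1(\omega)}+\|F\|_{L^\infty(\omega)}\lesssim\|G'\|_{L^2(I)},
\]
and, by \eqref{m4},
\[
\int_IG'\cH\D y=\av{\int_\Omega\vj\cdot\nabla\big(G(1-\zeta_\delta)\big)}+\av{\int_\Omega\vj\cdot\nabla(G\zeta_\delta)}-\sigma\int_\omega w_EF.
\]
Each of the three terms is $\lesssim\delta^2\|G'\|_{L^2(I)}$, the first by \eqref{u2} and the second by \eqref{u7}, \eqref{u9}. Consequently,
\begin{equation}\label{u10}
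\|\cH\|_{L^2(I)}\lesssim\delta^2.
\end{equation}

\section{Asymptotic behaviour}
\label{a}

We now compare two pieces of information on $\Theta_d$. The momentum equation forces it to be almost constant if $d\gg\delta$. The heat equation keeps it close to $\vtB$ in the downwelling region for a suitable $d\asymp\delta$. The lower bounds are consequences of these two facts.

\subsection{Thermal wind balance}
\label{at}

Let $\vm\in C^\infty(\overline\omega;\R^2)$ vanish on $\partial\omega$, let $g=\Divh\vm$, and put $\vPhi_d=\vm(x)\eta'(z/d)$ for $0<d\leq1$. The overturning cell
\[
\vphi=\big(-\vPhi_d,\ d\,g(x)\eta(z/d)\big)
\]
is a test field, and $\varphi_3=d^2g\eta_d$. Hence \eqref{m5} reads
\begin{equation}\label{a1}
d^2\int_\omega g\Theta_d=-\av{\cL[\vPhi_d]}-\av{\cR[\vPhi_d]}-\frac\Ro T\int_\Omega\big(\vv(T)-\vv_0\big)\cdot\vPhi_d.
\end{equation}
Given a smooth $g$ with zero mean, we take $\vm$ from Lemma \ref{L1}. Lemma \ref{L2} and \eqref{u5} then give
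\begin{equation}\label{a2}
d^2\left|\int_\omega g\Theta_d\right|\lesssim\big|\av{\cL[\vPhi_d]}\big|+\|g\|_{L^2(\omega)}\big(\ep^{1/2}\delta^{5/2}d^{-1/2}+\delta^3\big),
\end{equation}
and
\begin{equation}\label{a3}
\big|\av{\cL[\vPhi_d]}\big|\lesssim\|g\|_{L^2(\omega)}\,d^{1/2}\cE^{1/2}.
\end{equation}
For $d\geq\delta$, the right-hand side of \eqref{a2} is thus $\lesssim\|g\|_{L^2(\omega)}d^{1/2}\delta^{3/2}$. Taking the supremum over $g$, we obtain \eqref{r4}, and therefore
\begin{equation}\label{a4}
D_\gamma\lesssim(1+\gamma^{-2/3})\,\delta.
\end{equation}

We need a second bound on $\cL[\vPhi_d]$. For any $\pi\in C^\infty(\overline\omega)$, the relation $\Divh\vv=-\partial_zw$ gives
\begin{equation}\label{a5}
\left|\av{\int_\Omega\eta'(z/d)\,\vv\cdot\Gh\pi}\right|=\left|\frac1d\int_\Omega\eta''(z/d)\,\pi\av{w}\right|\lesssim\|\pi\|_{L^\infty(\omega)}\cW(d).
\end{equation}
As $\vv^\perp\cdot\vm=-\vv\cdot\vm^\perp$, the equation in Lemma \ref{L1} shows that $\cL[\vPhi_d]=-\int_\Omega\eta'(z/d)\,\vv\cdot\Gh\pi$. Hence
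\begin{equation}\label{a6}
\big|\av{\cL[\vPhi_d]}\big|\lesssim\|\pi\|_{L^\infty(\omega)}\cW(d).
\end{equation}

\subsection{Lower bounds}

Set
\[
r=\vt-\vtB,\qquad k=\kappa/\delta^3\in(0,1].
\]
The number $k$ distinguishes the diffusive regime from the wind-driven one. By \eqref{i5},
\begin{equation}\label{a7}
\sigma\geq\delta^2/4\qquad\mbox{if }k\leq1/8.
\end{equation}
Since $r$ vanishes on $\Gamma$, we have $r^2\leq d\int_{-d}^0|\partial_z\vt|^2\D z$ in $\Omega_d$. Thus, by Jensen's inequality,
\begin{equation}\label{a8}
\|\Theta_d-\vtB\|^2_{L^2(\omega)}\leq\av{\int_\Omega\eta_dr^2}\leq\frac{d\chi}{\kappa}.
\end{equation}

\subsubsection{Thermal dissipation and heat transport}
\label{ad}

\noindent$\bullet$ By \eqref{r4}, there is a constant $N\geq1$ such that $[\Theta_{N\delta}]\leq\frac12[\vtB]$, provided $\ep\leq1/N$. Then $\|\Theta_{N\delta}-\vtB\|_{L^2(\omega)}\geq\frac12[\vtB]>0$, and \eqref{a8} implies
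\begin{equation}\label{a9}
\chi\gtrsim\kappa/\delta=k\delta^2.
\end{equation}

\medskip
\noindent$\bullet$ If $k$ is small, we use the heat carried in and out by the pumping. Suppose $k\leq1/8$, and let $d=\kappa/\sigma\leq4k\delta$. Inequality \eqref{u2} with $\psi=1-\zeta_d$ says that
\[
\av{\int_\Omega(\vt w-\kappa\partial_z\vt)\eta_d}=O(\delta^3).
\]
We split $\vt w=\sigma w_E\vtB+\sigma w_Er+(w-\sigma w_E)\vt$ and use \eqref{a8}, \eqref{u1}, \eqref{u5} to find
\[
\sigma\left|\int_\omega w_E\vtB\right|\lesssim\sigma\Big(\frac{d\chi}\kappa\Big)^{1/2}+d^{1/2}\delta^{3/2}+\Big(\frac{\kappa\chi}d\Big)^{1/2}+\delta^3\lesssim\delta\chi^{1/2}+(k^{1/2}+\ep)\delta^2.
\]
By \eqref{m2} and \eqref{a7}, the left-hand side is $\gtrsim\delta^2$. Hence there is a constant $k_1>0$ such that $\chi\gtrsim\delta^2$ whenever $k\leq k_1$ and $\ep$ is small. For $k\geq k_1$, the same bound follows from \eqref{a9}. In all cases,
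\begin{equation}\label{a10}
\chi\gtrsim\delta^2.
\end{equation}

\medskip
\noindent$\bullet$ Let $\vtB=\vtB(x_2)$. Green's formula \eqref{m4} gives $\int_\Omega\vt\vu\cdot\nabla r=-\int_\Omega r\,\vv\cdot\Gh\vtB$. Therefore \eqref{u3} with $\mu=1$, $\tau=\vtB$ becomes
\[
\chi=-\int_I\vtB'\,\cH\D y+O(\delta^3),
\]
a relation known for $\sigma=0$, cf.\ \cite{RCLY}. In view of \eqref{a10} and \eqref{u10}, this proves \eqref{r5}.

\subsubsection{Depth of the thermocline}

As $\vtB$ is not constant on the open set $\omega_-=\{x\in\omega\,|\,w_E(x)<0\}$, we can fix
\[
g\in C_c^\infty(\omega_-),\qquad \int_\omega g=0,\qquad \int_\omega g\vtB=1.
\]
We claim that there is a constant $\lambda_*>0$ such that
\begin{equation}\label{a11}
\int_\omega g\Theta_d\geq\frac12\qquad\mbox{for some }d\in[\lambda_*\delta,\delta].
\end{equation}

\medskip
\noindent$\bullet$ We begin with the wind-driven regime, where the surface temperature is carried down by the flow. Fix $\xi\in C_c^\infty(\omega_-)$ with $0\leq\xi\leq1$ and $\xi=1$ on the support of $g$. We apply \eqref{u3} with $\tau=\vtB$ and $\mu=\xi^2\zeta_d$:
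\begin{equation}\label{a12}
\av{-\int_\Omega\vt\vu\cdot\nabla(\mu r)+\int_\Omega\bK\nabla\vt\cdot\nabla(\mu r)}=O(\delta^3).
\end{equation}
Using \eqref{m4} twice, then $|r|\leq1$ and \eqref{u1}, we get
\begin{align*}
-\int_\Omega\vt\vu\cdot\nabla(\mu r)&=\int_\Omega\mu r\,\vu\cdot\nabla\vt=-\frac12\int_\Omega r^2\,\vu\cdot\nabla\mu+\int_\Omega\mu r\,\vv\cdot\Gh\vtB\\
&\geq\frac\sigma2\int_\Omega|w_E|\,\xi^2\eta_dr^2-Cd^{1/2}e^{1/2}.
\end{align*}
The favourable sign of the main term comes from $w_E<0$ on the support of $\xi$. By Young's inequality, the horizontal diffusion contributes
\[
\kappa_h\int_\Omega\zeta_d\,(\Gh r+\Gh\vtB)\cdot(\xi^2\Gh r+2r\xi\Gh\xi)\geq-C\kappa_hd,
\]
while the vertical diffusion contributes
\[
\kappa\int_\Omega\xi^2\,\partial_zr\,\partial_z(\zeta_dr)=\kappa\int_\Omega\xi^2\zeta_d|\partial_zr|^2-\frac\kappa2\int_\Omega\xi^2r^2\,\partial_z\eta_d\geq-C\frac\kappa d.
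\]
Now $|w_E|\xi^2$ is bounded below on the support of $g$. Thus \eqref{a12}, \eqref{u5} and Jensen's inequality imply
\[
\sigma\left|\int_\omega g(\Theta_d-\vtB)\right|^2\lesssim d^{1/2}\delta^{3/2}+\kappa_hd+\frac\kappa d+\delta^3.
\]
For $k\leq1/8$ and $d=\lambda\delta$ with $0<\lambda\leq1$, it follows from \eqref{a7} and \eqref{r2} that
\[
\left|\int_\omega g\Theta_{\lambda\delta}-1\right|^2\leq C\Big(\lambda^{1/2}+\frac k\lambda+\ep\Big).
\]
We choose first $\lambda=\lambda_0$, then $k_0\in(0,1/8]$, and then $\ep$, so that the right-hand side is at most $1/4$ for all $k\leq k_0$.

\medskip
\noindent$\bullet$ If $k\geq k_0$, then \eqref{a8} and \eqref{u9} give
\[
\left|\int_\omega g\Theta_{\lambda\delta}-1\right|^2\lesssim\frac{\lambda\delta^3}\kappa\leq\frac\lambda{k_0}.
\]
The left-hand side is at most $1/4$ for a sufficiently small constant $\lambda=\lambda_1\in(0,1]$. This proves \eqref{a11} with $\lambda_*=\min\{\lambda_0,\lambda_1\}$. Note that $\lambda_*$ does not depend on $\ep$.

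\medskip
For $d$ as in \eqref{a11}, we have $[\Theta_d]\geq\gamma_0$, where $\gamma_0=(2\|g\|_{L^2(\omega)})^{-1}$. Hence $D_\gamma\geq\lambda_*\delta$ for all $\gamma\leq\gamma_0$. Together with \eqref{a4}, this yields $D_\gamma\asymp\delta$.

\subsubsection{Viscous dissipation and overturning}

We use \eqref{a2} with the same $g$ and $d$, obtaining
\[
\delta^2\lesssim\big|\av{\cL[\vPhi_d]}\big|+\ep^{1/2}\delta^2.
\]
For small $\ep$, the last term can be dropped. Then \eqref{a3} gives $\cE\gtrsim\delta^3$. Since $g$, and hence $\pi$, is fixed, \eqref{a6} gives
\[
\cW(\delta)\geq\frac d\delta\,\cW(d)\gtrsim\delta^2.
\]
In view of \eqref{u5}, \eqref{u6}, \eqref{u9} and \eqref{a10}, the proof of Theorem \ref{T1} is complete. \qed

\subsection{Small lateral friction}
\label{af}

We turn to Theorem \ref{T2}. Now $\delta=\kappa^{1/3}$, and \emph{the constants are independent of $A$}. Since $\sigma=0$, we may take $\vV=0$ in \eqref{m7}, so that \eqref{u5} follows directly from \eqref{u4}. Relations \eqref{u1}, \eqref{a1}, \eqref{a5} and \eqref{a8} do not involve any constant depending on $A$ either.

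The field $\vm$ of Lemma \ref{L1} is replaced by one for which $f\vm^\perp$ is a gradient away from the coast. The Coriolis term can then be handled by the equation of continuity, a device familiar from fast rotation limits, see e.g.\ Fanelli and Feireisl \cite[Section 5.2.1]{FF}.

\medskip
\noindent$\bullet$ Choose $\vm_0\in C_c^\infty(\omega;\R^2)$ such that $g=\Divh\vm_0$ satisfies $\int_\omega g\vtB=1$. This is possible because $\Gh\vtB\not\equiv0$. Define the Sverdrup stream function
\[
\Psi(x)=-\frac1\beta\int_{-\infty}^{x_1}\Divh(f\vm_0)(s,x_2)\D s,\qquad x\in\R^2,
\]
and put $\widetilde\vm=\vm_0+\Gh^\perp\Psi$, where $\Gh^\perp=(-\partial_{x_2},\partial_{x_1})$. Then
\[
\Divh(f\widetilde\vm)=\Divh(f\vm_0)+\beta\partial_{x_1}\Psi=0\quad\mbox{in }\R^2.
\]
Hence $f\widetilde\vm^\perp=\Gh\pi_0$ for some $\pi_0\in C^\infty(\R^2)$.

We cut off $\Psi$ at the width $\ell=A^{1/3}$ of the Munk layer \cite{Munk,DG}. Let $\varrho(x)={\rm dist}(x,\partial\omega)$. Take $c_\ell\in C_c^\infty(\omega)$ with $c_\ell=1$ on $\{\varrho\geq\ell\}$ and $|\Gh^nc_\ell|\lesssim\ell^{-n}$ for $n=0,1,2$. Set
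\[
\Psi_\ell=(1-c_\ell)\Psi,\qquad \vm=\widetilde\vm-\Gh^\perp\Psi_\ell=\vm_0+\Gh^\perp(c_\ell\Psi),\qquad \pi=\pi_0+f\Psi_\ell.
\]
Then $\vm\in C_c^\infty(\omega;\R^2)$ and $\Divh\vm=g$. Since $(\Gh^\perp\Psi_\ell)^\perp=-\Gh\Psi_\ell$, we have
\begin{equation}\label{a13}
f\vm^\perp=\Gh\pi-\beta\Psi_\ell\,\mathbf e_2,\qquad \|\pi\|_{L^\infty(\omega)}\lesssim1.
\end{equation}
The strip $\{\varrho<\ell\}$ has area $\lesssim\ell$, so that
\begin{equation}\label{a14}
\begin{gathered}
\|\vm\|_{L^2(\omega)}\lesssim A^{-1/6},\qquad \|\Gh\vm\|_{L^2(\omega)}\lesssim A^{-1/2},\qquad \|\varrho\Psi_\ell\|_{L^2(\omega)}\lesssim A^{1/2},\\
\varrho|\vm|+\varrho^2|\Gh\vm|\lesssim1.
\end{gathered}
\end{equation}

\medskip
\noindent$\bullet$ Let $\delta\leq d\leq1$. We estimate the right-hand side of \eqref{a1}, using Hardy's inequality on each horizontal level in the form $\|\vv/\varrho\|_{L^2(\Omega_1)}\lesssim\|\Gh\vv\|\leq A^{-1/2}e^{1/2}$. By \eqref{a13},
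\[
\cL[\vPhi_d]=\int_\Omega\eta'(z/d)\big(A\Gh\vv:\Gh\vm+\beta\Psi_\ell v_2-\vv\cdot\Gh\pi\big).
\]
By \eqref{a14}, each of the first two terms contributes at most $CA^{1/2}d^{1/2}\|\Gh\vv\|\leq Cd^{1/2}e^{1/2}$. The third one is controlled by \eqref{a5}. Thus
\[
\big|\av{\cL[\vPhi_d]}\big|\lesssim d^{1/2}\delta^{3/2}+\cW(d).
\]
Next, \eqref{a14} and $\|w\|_{L^2(\Omega_d)}\lesssim d\|\Gh\vv\|$ yield
\begin{align*}
|\cR[\vPhi_d]|&\lesssim\nu^{1/2}A^{-1/6}d^{-1/2}e^{1/2}+\Ro\Big(\|\vv/\varrho\|_{L^2(\Omega_1)}^2+\frac1d\|w\|_{L^2(\Omega_d)}\|\vv/\varrho\|_{L^2(\Omega_1)}\Big)\\
&\lesssim\nu^{1/2}A^{-1/6}d^{-1/2}e^{1/2}+\frac{\Ro}{A}\,e.
\end{align*}
In view of \eqref{r6} and \eqref{u5}, the average of this expression is $\lesssim\delta^2$. The last term in \eqref{a1} is $\lesssim\Ro^{1/2}\delta^3A^{-1/6}\leq\delta^2$. Altogether,
\[
d^2\left|\int_\omega g\Theta_d\right|\lesssim d^{1/2}\delta^{3/2}+\cW(d).
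\]

\medskip
\noindent$\bullet$ Finally, we take $d=M\delta$ and use \eqref{a8}:
\[
1=\int_\omega g\Theta_d+\int_\omega g(\vtB-\Theta_d)\leq C\left(M^{-3/2}+\frac{\cW(M\delta)}{M^2\delta^2}+\Big(\frac{M\chi}{\delta^2}\Big)^{1/2}\right).
\]
Fixing $M\geq1$ so that $CM^{-3/2}\leq\frac12$, we obtain Theorem \ref{T2}. \qed

\subsection{Decay with depth for steady flows}

Theorem \ref{T3} follows from a differential inequality of Saint-Venant type, cf.\ Ladyzhenskaya and Solonnikov \cite{LS}. Let $Y(d)$ denote the integral in its statement. The function $Y$ is absolutely continuous on $[0,1]$, and
\[
-Y'(d)=\int_\omega\big(\kappa_h|\Gh\vt|^2+\kappa|\partial_z\vt|^2\big)(x,-d)\D x.
\]
For a steady solution, \eqref{m6} reduces to $\int_\Omega\vj\cdot\nabla\psi=0$. We take $\psi=(\vt-a)\theta(z)$, where $a\in\R$ and $\theta$ is Lipschitz, with $\theta(0)=0$ and $\theta=1$ for $z\leq-1$. By \eqref{m4},
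\[
\int_\Omega\theta\,\bK\nabla\vt\cdot\nabla\vt=\int_\Omega\theta'\Big(\frac12w(\vt-a)^2-\kappa(\vt-a)\partial_z\vt\Big).
\]
Letting $\theta$ tend to the indicator function of $\{z<-d\}$, we get
\[
Y(d)=\int_\omega\Big(\kappa(\vt-a)\partial_z\vt-\frac12w(\vt-a)^2\Big)(x,-d)\D x
\]
for a.a.\ $d\in(0,1)$. The right-hand side is a polynomial in $a$, so the exceptional set can be chosen independent of $a$.

Let $a$ be the mean of $\vt(\cdot,-d)$ over $\omega$. The Sobolev--Poincar\'e inequality gives $\|\vt(\cdot,-d)-a\|^2_{L^4(\omega)}\lesssim-Y'(d)/\kappa_h$. Hence, for a.a.\ $d\in(\delta,1)$,
\[
Y(d)\lesssim\frac{(\kappa\kappa_h)^{1/2}+\|w(\cdot,-d)\|_{L^2(\omega)}}{\kappa_h}\,\big(-Y'(d)\big)\lesssim\frac{\delta^{3/2}d^{1/2}}{\kappa_h}\,\big(-Y'(d)\big),
\]
where we have used \eqref{r2}, \eqref{u1} and \eqref{u5}. Integration yields
\[
Y(d)\leq Y(\delta)\exp\Big(-c\,\kappa_h\delta^{-3/2}\big(d^{1/2}-\delta^{1/2}\big)\Big).
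\]
Since $Y(\delta)\leq\chi\lesssim\delta^2$ and $\kappa_h\leq\delta$, Theorem \ref{T3} is proved. \qed

\section{Concluding remarks}

\begin{enumerate}
\item The restriction $\kappa_h\leq\delta$ was not used in the proofs of \eqref{u8} and \eqref{a10}. If it is dropped, then
\[
\chi\asymp\delta^2+(\kappa\kappa_h)^{1/2}\qquad\mbox{for every }\kappa_h>0.
\]
For the upper bound, take $d=\min\{\delta,(\kappa/\kappa_h)^{1/2}\}$ in \eqref{u8}. For the lower bound, by \eqref{a10} we may assume $\kappa\kappa_h\geq\delta^4$, so that $d=(\kappa/\kappa_h)^{1/2}\leq\delta$. Poincar\'e's inequality gives $[\Theta_d]^2\lesssim\chi/(d\kappa_h)$, and \eqref{a8} then implies $[\vtB]^2\lesssim\chi(\kappa\kappa_h)^{-1/2}$. Thus, for $\sigma=0$, the restriction has the optimal order. If $\kappa_h$ is kept fixed as $\kappa\to0$, the exponent $2/3$ for $\chi$ is replaced by $1/2$.

\item In Theorem \ref{T1}, one may fix a small $\sigma>0$ and let $\kappa,\kappa_h\to0$. The thermocline then keeps a depth of order $\sigma^{1/2}$, and $\chi$ remains of order $\sigma$. In other words, every solution of the wind-driven problem dissipates temperature variance at a rate that does not vanish with the diffusivities.

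\item The horizontal parts of all the fields used in \eqref{m5} and \eqref{m7} vanish near the surface. If $\sigma=0$ or $\Ro=0$, the condition $\vv|_\Gamma=0$ can therefore be replaced by $\partial_z\vv|_\Gamma=0$, which leaves \eqref{m4}--\eqref{m7} unchanged for these fields. The proofs are the same.

\item Several questions remain open. We do not know whether the upper bounds in Theorem \ref{T1} are uniform as $A\to0$, or whether each term in Theorem \ref{T2} is separately of order at least $\kappa^{2/3}$. At depths of order one, \eqref{u6} bounds the overturning only by $\delta^{3/2}$. Finally, our estimates do not resolve the internal layer of thickness $\kappa^{1/2}$ that is expected at the base of the wind-driven thermocline, see Samelson and Vallis \cite{SV}.
\end{enumerate}

\end{document}
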